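\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\zN}{\mathbb N}
\newcommand{\zZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\sub}{\subseteq}

\begin{document}
\title{Large orbits of homogeneous polynomials on Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cardeccia and Muro: each separable infinite dimensional Fr\'echet space carries a $2$-homogeneous polynomial that is weakly hypercyclic, $d$-hypercyclic, and $\Gamma$-supercyclic whenever $\Gamma\sub\C$ is unbounded or accumulates at zero. The example is $f\mapsto f(0)f(\cdot+1)$, acting on a dense copy of $\C[z]$. Its orbits are obtained by multiplying distant translates, and their size is controlled by one geometric mean.
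\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fr\'echet space and $P:X\to X$ a continuous map. The \textit{orbit} of $x\in X$ is the set $Orb_P(x)=\{P^n(x):n\ge0\}$, and $P$ is called \textit{hypercyclic} when one of its orbits is dense. By the work of Ansari \cite{Ans}, Bernal-Gonz\'alez \cite{Bernal} and Bonet and Peris \cite{BP}, hypercyclic linear operators exist as soon as $X$ is separable and infinite dimensional. Homogeneous polynomials of degree at least two behave differently. Bernardes \cite{Ber} observed that, on a Banach space, an orbit that comes close enough to the origin converges to it, and so cannot be dense.

Cardeccia and Muro \cite{CM} asked how large these orbits can still be. Their main theorem \cite[Theorem 4.5]{CM} states that on every separable infinite dimensional Fr\'echet space a single non linear homogeneous polynomial has three weaker properties: it is weakly hypercyclic, it is $d$-hypercyclic, and it is $\Gamma$-supercyclic for all $\Gamma\sub\C$ that are unbounded or accumulate at zero. They use the product of a functional and a weighted backward shift $B$. Its iterates are very sensitive to the weights. The proof therefore goes through estimates with factorials on the Julia set of a model on $\ell_1$, a quantitative version of a lemma of Bonet and Peris, and a transfer of each property from $\ell_1$ to $X$.

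In this note we prove the same statement (Theorem \ref{main}) directly on $X$, with no lower bound on the weights. We replace $B$ by $I+B$. Whatever the weights are, $I+B$ is the translation $f\mapsto f(\cdot+1)$ on a dense copy of $\C[z]$, and there our polynomial reads
$$P(f)=f(0)\,f(\cdot+1).$$
To travel from near $f$ to near $g$ in $n$ steps, we start at a multiple of $f(z)g(z-n)$. All the approximations take place in finite dimensional subspaces, so the geometry of $X$ plays no role. The right multiple is read off from a geometric mean $M$ that satisfies $M(P(f))=M(f)^2$. This independence of the weights matters beyond Banach spaces, since the quantitative lemma just mentioned fails for $H(\C)$ (see Remark \ref{gap}).

Several ingredients come from earlier work. The plan of finding an orbit whose closure contains a large closed set is that of \cite{CM}. The map $f\mapsto f(0)f(\cdot+1)$ was introduced by Cardeccia and Muro in \cite{CMH}. Working with functions without integer zeros, they showed by Runge's theorem that it is mixing on $H(\C)$. Operators of the form $I+B$ go back to Salas \cite{Sal} and are the ones used in \cite{Ans,Bernal,BP}; the shift in Lemma \ref{model} is the one of Bonet and Peris. Products of distant translates appear in the universal Blaschke product of Heins \cite{Hei}, and $\log M$ is an analogue of the Green function of a homogeneous map of $\C^n$ \cite{HP}. No result of these papers is used in the proof.

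\section{The polynomial $f(0)f(\cdot+1)$ on an arbitrary Fr\'echet space}

\subsection{Preliminaries}
From now on $X$ is a separable infinite dimensional complex Fr\'echet space, with a nondecreasing fundamental system of seminorms $(\rho_n)_{n\ge0}$. We use the definitions of \cite{CM}. A map $P:X\to X$ is
\begin{itemize}
\item \textit{weakly hypercyclic} if some orbit is weakly dense;
\item \textit{$d$-hypercyclic}, for a sequence $d=(d_n)_n$ of positive numbers, if some orbit is \textit{$d$-dense}, that is, meets $\{u:\rho_n(u-y)<d_n\}$ for all $y\in X$ and all $n$;
\item \textit{$\Gamma$-supercyclic}, for $\Gamma\sub\C$, if $\Gamma\cdot Orb_P(x)$ is dense for some $x\in X$.
\end{itemize}

\begin{lemma}\label{model}
The vector space $\C[z]$ can be identified with a dense subspace of $X$ in such a way that $f\mapsto f(0)$ extends to a functional $\varphi\in X^*$ and $f\mapsto f(\cdot+1)$ extends to a continuous operator $T$ on $X$.
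\end{lemma}

\begin{proof}
It is enough to find a linearly independent sequence $(e_n)_{n\ge0}$ with dense span, a continuous operator $B$ and $\varphi\in X^*$ such that
$$Be_0=0,\qquad Be_{n+1}=e_n,\qquad \varphi(e_n)=\delta_{0,n}.$$
Indeed, we then identify $e_n$ with $\binom zn$ and take $T=I+B$, which is the translation because $\binom{z+1}{n+1}=\binom z{n+1}+\binom zn$.

If all continuous seminorms have kernels of finite codimension, then $X$ carries its weak topology and $X^*$ has a countable Hamel basis. This basis embeds $X$ as a dense and complete subspace of $\C^\zN$. So $X$ is isomorphic to $\C^\zN$, and the unit vectors, the backward shift and the first coordinate will do.

Otherwise, fix a continuous seminorm $\rho$ whose kernel has infinite codimension, and a base $(U_n)_{n\ge0}$ of nonempty open sets. We construct a biorthogonal system $(x_n,x_n^*)_{n\ge0}$ by induction. The subspace $F_n=\ker\rho+\operatorname{span}\{x_k:k<n\}$ is proper and $\rho$-closed. Pick $y_n\in U_n\setminus F_n$ and put $x_n=y_n-\sum_{k<n}x_k^*(y_n)x_k\notin F_n$. The Hahn--Banach theorem gives a functional $x_n^*$ that vanishes on $F_n$, with $x_n^*(x_n)=1$ and $|x_n^*|\le C_n\rho$ for some $C_n$. The span of the $x_n$ contains all the $y_n$, so it is dense. Choose $w_n>0$ with $w_nC_{n+1}\rho_n(x_n)\le2^{-n}$. Then
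$$Bx=\sum_{n\ge0}w_n\,x_{n+1}^*(x)\,x_n$$
is a continuous operator, and we take $e_n=x_n/(w_0\cdots w_{n-1})$ and $\varphi=x_0^*$.
\end{proof}

We fix such an identification; the constant function $1$ is the vector $e_0$. Since $X$ induces the usual topology on its finite dimensional subspaces, a sequence in $\C[z]$ converges in $X$ whenever its degrees are bounded and its coefficients converge. Define
\begin{equation}\label{P}
P(x)=\varphi(x)\,Tx,\qquad x\in X.
\end{equation}
This is a nonzero continuous $2$-homogeneous polynomial. Its iterate $P^n$ is $2^n$-homogeneous, and for $f\in\C[z]$,
\begin{equation}\label{iterates}
P^n(f)=f(0)^{2^{n-1}}f(1)^{2^{n-2}}\cdots f(n-1)\cdot f(\cdot+n).
\end{equation}

\subsection{A geometric mean}
Let $\F$ be the set of those $f\in\C[z]$ that have no zeros in $\zZ$. It is dense in $X$, because each $f\in\C[z]$ satisfies $f+\lambda\in\F$ for all but countably many $\lambda\in\C$. For $f\in\C[z]$ put
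$$M(f)=\prod_{j\ge0}|f(j)|^{2^{-j-1}}.$$
The product converges, and $0<M(f)<\infty$ if $f\in\F$. Directly from the definition,
\begin{equation}\label{M}
M(fg)=M(f)M(g),\qquad M(\lambda f)=|\lambda|M(f),\qquad M(P(f))=M(f)^2.
\end{equation}
For $f\in\F$ and $n\in\zZ$ we denote by $f_{[n]}\in\F$ the normalized translate
$$f_{[n]}(z)=\frac{f(z+n)}{f(n)}.$$

\begin{lemma}\label{translates}
Let $f\in\F$ and $g\in\C[z]$. Then $gf_{[n]}\to g$ in $X$ and $M(f_{[n]})\to1$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
The degree of $f_{[n]}$ is that of $f$, and its coefficients $f^{(k)}(n)/(k!f(n))$ tend to those of the constant $1$. This gives the first claim, and also $f_{[n]}(j)\to1$ for each $j$. In particular the nonzero quotients $f(k+1)/f(k)$ tend to $1$ as $|k|\to\infty$, so the logarithms of their moduli are bounded on $\zZ$ by some $C$. Hence $\bigl|\log|f_{[n]}(j)|\bigr|\le Cj$ for all $n\in\zZ$ and $j\ge0$. By dominated convergence, $\sum_j2^{-j-1}\log|f_{[n]}(j)|\to0$.
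\end{proof}

The mean can be lowered at will by adding one distant zero.

\begin{lemma}\label{lower}
If $f\in\F$ and $0<s<M(f)$, then every neighborhood of $f$ contains some $\tilde f\in\F$ with $M(\tilde f)=s$.
\end{lemma}

\begin{proof}
Let $k\ge1$ be an integer. The function $m(a)=M(1-z/a)$ is continuous on $[k,k+\frac12]$, since there $\frac1{2k+1}\le|1-j/a|\le1+j$ for all $j\ne k$. We have $m(k)=0$. Also $m(k+\frac12)\to1$ as $k\to\infty$, by Lemma \ref{translates} applied to $(z-\frac12)_{[-k]}=1-z/(k+\frac12)$. So for large $k$ there is $a_k\in(k,k+\frac12)$ with $m(a_k)=s/M(f)$. The functions $(1-z/a_k)f$ belong to $\F$, have mean $s$ and converge to $f$.
\end{proof}

\subsection{Joining two functions by an orbit}
Both applications of Baire's theorem below rest on the next result.

\begin{proposition}\label{join}
Let $f,g\in\F$. Let $n_k\to\infty$ be positive integers and $\gamma_k$ nonzero scalars with $|\gamma_k|^{1/2^{n_k}}\to1/M(f)$. Then there are $h_k\in\F$ such that
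$$h_k\to f\qquad\text{and}\qquad\gamma_kP^{n_k}(h_k)=gf_{[n_k]}\to g.$$
\end{proposition}

\begin{proof}
Write $n=n_k$ and let $u_k=fg_{[-n]}\in\F$. By Lemma \ref{translates}, $u_k\to f$, $M(u_k)\to M(f)$ and $gf_{[n]}\to g$. Since $u_k(z+n)=f(z+n)g(z)/g(-n)$, formula \eqref{iterates} shows that $\gamma_kP^n(u_k)$ is a nonzero multiple of $gf_{[n]}$. Taking a $2^n$-th root, we find $t_k\ne0$ with $|\arg t_k|\le\pi/2^n$ such that $h_k=t_ku_k$ satisfies $\gamma_kP^n(h_k)=gf_{[n]}$. We apply $M$ to this equality and use \eqref{M} and Lemma \ref{translates}:
$$|\gamma_k|^{1/2^n}\,|t_k|\,M(u_k)=\bigl(M(g)M(f_{[n]})\bigr)^{1/2^n}\to1.$$
Thus $|t_k|\to1$. Therefore $t_k\to1$ and $h_k\to f$.
\end{proof}

\section{Weak hypercyclicity, $d$-hypercyclicity and $\Gamma$-supercyclicity}

\begin{theorem}\label{main}
Let $X$ be a separable infinite dimensional complex Fr\'echet space and let $P$ be the $2$-homogeneous polynomial \eqref{P}. There is $x\in X$ such that
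\begin{enumerate}
\item $Orb_P(x)$ is weakly dense,
\item $Orb_P(x)$ is $d$-dense, with $d_n=2\rho_n(e_0)+1$,
\item $\Gamma\cdot Orb_P(x)$ is dense for all $\Gamma\sub\C$ that accumulate at zero.
\end{enumerate}
In addition, $P$ is $\Gamma$-supercyclic for all unbounded $\Gamma\sub\C$.
\end{theorem}

The role that the Julia set has in \cite{CM} is taken here by the nonempty closed set
$$J=\overline{\{f\in\F:M(f)>1\}}\sub X.$$
We first find an orbit whose closure contains $J$. It then suffices to check (1)--(3) with $J$ in place of the orbit. Unbounded sets $\Gamma$ are dealt with last.

\begin{proof}[Proof that $J\sub\overline{Orb_P(x)}$ for some $x$]
Let $U,V$ be open sets that meet $J$. Choose $g\in V\cap\F$ with $M(g)>1$ and, by Lemma \ref{lower}, $f\in U\cap\F$ with $M(f)=1$. Proposition \ref{join}, with $n_k=k$ and $\gamma_k=1$, gives $h_k\in\F$ such that $h_k\to f$, $P^k(h_k)\to g$ and
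$$M(h_k)^{2^k}=M(g)M(f_{[k]})\to M(g)>1.$$
For large $k$ we thus have $h_k\in U\cap J$ and $P^k(h_k)\in V$. Consequently $J\cap\bigcup_nP^{-n}(V)$ is open and dense in the complete metric space $J$. Let $V$ run over the members of a countable base of $X$ that meet $J$. By Baire's theorem the corresponding sets have a common point $x$, and its orbit meets every open set that meets $J$.
\end{proof}

The size of $J$ comes from an average over circles.

\begin{lemma}\label{circle}
Let $f\in\F$, $g\in\C[z]$ and $r>0$, and suppose that
$$S:=\sum_{j\ge0}2^{-j-1}\log\max\{|f(j)|,r|g(j)|\}>0.$$
Then $f+\lambda g\in J$ for some $\lambda$ with $|\lambda|=r$.
\end{lemma}

\begin{proof}
By Jensen's formula, the average of $\log|a+\lambda b|$ over the circle $|\lambda|=r$ is $\log\max\{|a|,r|b|\}$. On this circle $\log|f(j)+\lambda g(j)|\le C(j+1)$ for some $C$, so Tonelli's theorem lets us integrate term by term, and the average of $\log M(f+\lambda g)$ is $S$. Hence $M(f+\lambda g)>1$ on a set of positive measure. As $f\in\F$, only countably many $\lambda$ give $f+\lambda g\notin\F$.
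\end{proof}

\begin{proof}[Proof that $J$ is weakly dense]
Let $f\in\F$ and $\psi_1,\dots,\psi_k\in X^*$. Since $\C[z]$ is infinite dimensional, it contains some $g\ne0$ on which all the $\psi_i$ vanish. We have $g(j)\ne0$ for some $j\ge0$, and $\log M(f)$ is finite, so $S\to\infty$ as $r\to\infty$. Lemma \ref{circle} then gives a point $f+\lambda g\in J$ at which each $\psi_i$ takes the value $\psi_i(f)$. So the weak closure of $J$ contains $\F$, and hence equals $X$.
\end{proof}

\begin{proof}[Proof that $J$ is $d$-dense and that $\Gamma\cdot J$ is dense if $\Gamma$ accumulates at zero]
For $g=1$ and $r=2$ we have $S\ge\log2$, whatever $f\in\F$ is. Thus $\F\sub J+K$, where $K=\{\lambda e_0:|\lambda|=2\}$. Since $K$ is compact, $J+K$ is closed, and therefore
$$X=J+K.$$
In particular each $y\in X$ is at $\rho_n$-distance at most $2\rho_n(e_0)<d_n$ from a point of $J$. Next, let $\gamma_k\in\Gamma\setminus\{0\}$ tend to zero and write $y/\gamma_k=u_k+v_k$ with $u_k\in J$ and $v_k\in K$. Then $\gamma_ku_k=y-\gamma_kv_k\to y$.
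\end{proof}

\begin{proof}[Proof that $P$ is $\Gamma$-supercyclic if $\Gamma$ is unbounded]
Let $U,V$ be nonempty open sets. Choose $f\in U\cap\F$, $g\in V\cap\F$ and $R>\max\{1,1/M(f)\}$. Take $\gamma_k\in\Gamma$ with $R^2\le|\gamma_k|\to\infty$, and define integers $n_k\to\infty$ by
$$R^{2^{n_k}}\le|\gamma_k|<R^{2^{n_k+1}}.$$
Along a subsequence, $|\gamma_k|^{1/2^{n_k}}$ converges to some $L\in[R,R^2]$. Since $1/L<M(f)$, Lemma \ref{lower} gives $\tilde f\in U\cap\F$ with $M(\tilde f)=1/L$. By Proposition \ref{join} applied to $\tilde f$ and $g$, the set $\gamma_kP^{n_k}(U)$ meets $V$ for some $k$. Hence the open set $\{x:\Gamma\cdot Orb_P(x)\text{ meets }V\}$ is dense in $X$. Letting $V$ run over a countable base, Baire's theorem yields a residual set of vectors $x$ for which $\Gamma\cdot Orb_P(x)$ is dense.
\end{proof}

The proof of Theorem \ref{main} is complete. We close with three comments.

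\begin{remark}
Any degree $m\ge2$ can be obtained. Take $P(x)=\varphi(x)^{m-1}Tx$ and use the exponents $(m-1)m^{-j-1}$ in the definition of $M$. Then $M(P(f))=M(f)^m$, and the argument goes through with $m^n$ in place of $2^n$ and $R^m$ in place of $R^2$.
\end{remark}

\begin{remark}
Suppose that $X$ is a Banach space. Since $Orb_{\lambda P}(x/\lambda)=\lambda^{-1}Orb_P(x)$, the radius $d>0$ can be prescribed by passing to a multiple of $P$. On the other hand, as noted in \cite[Section 3.3]{CM}, one vector cannot serve for all the sets $\Gamma$. An orbit either tends to zero or stays away from zero, so it fails either for $\Gamma=\{1/n:n\in\zN\}$ or for $\Gamma=\zN$.
\end{remark}

\begin{remark}\label{gap}
For $X$ not isomorphic to $\C^\zN$, \cite[Lemma 4.3]{CM} asserts in particular that there are a null sequence $(x_k)_k$ and equicontinuous functionals $(x_n^*)_n$ with $x_n^*(x_k)=n^{-2}\delta_{n,k}$. This is impossible in $H(\C)$. Indeed, let $q_k$ be the Taylor polynomial of $x_k$ of order $N-2$. The Cauchy estimates give $|x_n^*(x_k-q_k)|\le C2^{-N}$, with $C$ independent of $n$, $k$ and $N$. For large $N$ the matrix $(x_n^*(q_k))_{1\le n,k\le N}$ is then strictly diagonally dominant, although its rank is at most $N-1$. The abstract of the journal version of \cite{CM} announces the existence result for Banach spaces. Theorem \ref{main} shows that the statement for Fr\'echet spaces in the preprint is nevertheless true.
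\end{remark}

\end{document}
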